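# A DETERMINANT FOR THE GROWTH OF THE SHAFAREVICH–TATE GROUP AT A SUPERSINGULAR PRIME

Claude

*Autonomous unpublished manuscript*

Abstract: *We give a short proof of Perrin-Riou's formula for the order of the Shafarevich–Tate group along the cyclotomic $\mathbb Z_p$-extension, for an elliptic curve over $\mathbb Q$ with good supersingular reduction at $p$. The passage from one layer to the next is read from one determinant. No finiteness is assumed, and the cases $a_p\neq0$ and $p=2$ are included.*

Formulas for the growth of the Shafarevich–Tate group at a supersingular prime were announced without proof by Nasybullin in 1977 [10]. Kurihara [7] proved one when $L(E,1)/\Omega_E$ is a $p$-adic unit. The general result is Theorem 5.1.1 of Perrin-Riou [13]. Her proof constructs an arithmetic $p$-adic $L$-function and uses $p$-adic heights to establish a Birch and Swinnerton-Dyer formula for it over every layer. Kobayashi [6] (for $a_p=0$) and Sprung [19] (for odd $p$) gave another proof, through signed Coleman maps, the Poitou–Tate sequence, fine Selmer groups and Kobayashi ranks. It also interprets the invariants in terms of signed Selmer groups, which we do not attempt. Iovita and Pollack [4] treated other $\mathbb Z_p$-extensions.

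The closest predecessor of this note is Pollack's algebraic proof [15] of Kurihara's case. There the dual Selmer module $X$ is free of rank one over the Iwasawa algebra, and two consecutive layers are compared by multiplying by a cyclotomic polynomial. We observe that freeness can be dispensed with. Up to a finite submodule, $X$ has a presentation with $r+1$ generators and $r$ relations, and one local point completes this presentation to a square matrix. The determinant of that matrix gives the growth, and the Mordell–Weil correction follows from the congruence $\xi_n\equiv p \bmod \omega_{n-1}$. None of the tools listed in the first paragraph is needed.

Several ingredients are borrowed. The local points are those of Perrin-Riou [12] and Kobayashi [6, §8]; we construct them directly from the congruence underlying Honda's theory [3]. The description of Selmer groups in §2 follows [12], [4] and [15]. Lemma 4.1.1 is a form of the factorizations of Pollack [14] and Sprung [18], and the valuation computed in §4 goes back to [7] and [13]. Like the earlier proofs, ours relies on theorems of Kato and Rohrlich, recalled in §2.2.

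The proof in [13] is carried out when $a_p=0$ or when two $\mu$-invariants agree. Sections 1 to 5 suffice for that case, which includes every $p\ge5$. The annex shows that there is no other case.

## 1. Local points and trace relations

1.1. Let $E/\mathbb Q$ be an elliptic curve of conductor $N_E$ with good supersingular reduction at $p$, so that $p$ divides $a=a_p$. Let $\mathbb Q_n$ be the layer of degree $p^n$ of the cyclotomic $\mathbb Z_p$-extension $\mathbb Q_\infty$, let $G_n=\mathrm{Gal}(\mathbb Q_n/\mathbb Q)$, and let $k_n$ be the completion of $\mathbb Q_n$ at $p$. In $\Lambda=\mathbb Z_p[[\mathrm{Gal}(\mathbb Q_\infty/\mathbb Q)]]=\mathbb Z_p[[x]]$, put $\omega_n=(1+x)^{p^n}-1$ and, for $n\geq1$,
$$\xi_n=\omega_n/\omega_{n-1},\qquad d_n=\deg\xi_n=p^{n-1}(p-1).$$
The element $\xi_n$ acts on $k_n$ as the trace to $k_{n-1}$. The ring $\Lambda/\xi_n$ is a discrete valuation ring with residue field $\mathbb F_p$. Its valuation $v_n$ satisfies $v_n(x)=1$ and $v_n(p)=d_n$.

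The nonzero $p$-torsion points of the formal group $\hat E$ have valuation $1/(p^2-1)$, so none is defined over $k_n$. Moreover $\sharp E(\mathbb F_p)=p+1-a$ is prime to $p$. Hence $E(k_n)[p]=0$, and the logarithm identifies the $p$-adic completion $\hat E(k_n)$ of $E(k_n)$ with a lattice $L_n\subset k_n$. We have $L_0=p\mathbb Z_p$ and, on taking Galois invariants, $L_n\cap k_{n-1}=L_{n-1}$.

Put $m_n=p^{n+1}$ if $p$ is odd and $m_n=2^{n+2}$ if $p=2$. Choose roots of unity $(\zeta_n)_{n\in\mathbb Z}$ with $\zeta_n^p=\zeta_{n-1}$ and with $\zeta_n$ of order $m_n$ for $n\ge0$. Let $F_n=\mathbb Q_p(\zeta_n)$ and, for $n\ge0$, let $\Delta=\mathrm{Gal}(F_n/k_n)$.

**1.1.1. Proposition.** *There are elements $c_n\in L_n$ ($n\ge0$) such that:*

*a) $c_n\equiv \mathrm{Tr}_\Delta\,\zeta_n \bmod k_{n-1}$ and $L_n=L_{n-1}+\Lambda c_n$ for $n\ge1$;*

*b) $\xi_{n+1}c_{n+1}=ac_n-c_{n-1}$ for $n\ge1$;*

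*c) if $p$ is odd, each of $c_0$ and $\xi_1c_1$ generates $L_0$.*

*Proof.* Let $\mathcal G$ be the set $t\mathbb Z_p[[t]]$ with the group law of $\hat E$. It has the endomorphism $(\varphi g)(t)=g((1+t)^p-1)$. Modulo $p$ this is the Frobenius $g\mapsto g^p$, which satisfies $\varphi^2-a\varphi+p=0$. So the point $(\varphi^2-a\varphi+p)g$ of $\mathcal G$ lies in $pt\mathbb Z_p[[t]]$, and so does its logarithm. We obtain a homomorphism to the additive group,
$$H:\mathcal G\to t\mathbb Z_p[[t]],\qquad Hg=p^{-1}\log\big((\varphi^2-a\varphi+p)g\big).$$
It multiplies a leading term of degree $j\geq 1$ by the unit $p^{2j-1}-ap^{j-1}+1$. By successive approximation, there is an $h\in\mathcal G$ with $Hh=t$.

Write $\ell_n(g)=\log g(\zeta_n-1)\in F_n$. Evaluating $Hg$ at $\zeta_n-1$ gives
$$p\,\ell_n(g)-a\,\ell_{n-1}(g)+\ell_{n-2}(g)=p\,(Hg)(\zeta_n-1).\tag{1}$$
Let $w=p/(p+1-a)$, a generator of $L_0$. Put $y_n=\ell_n(h)+w$ and $c_n=\mathrm{Tr}_\Delta\, y_n\in L_n$. Then (1) becomes
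$$py_n-ay_{n-1}+y_{n-2}=p\zeta_n.\tag{2}$$
For $n\ge1$, the extension $F_n/F_{n-1}$ has degree $p$ and $\zeta_n$ has trace zero. Therefore $\mathrm{Tr}_{F_n/F_{n-1}}y_n=ay_{n-1}-y_{n-2}$, which gives b). For odd $p$ we have $y_{-1}=y_{-2}=w$, whence $c_0=(a-2)w$ and $\xi_1c_1=ac_0-(p-1)w$. This gives c).

The congruence in a) follows from (2). Let $W$ be the image of $\mathbb Z_p[\zeta_n]$ in $F_n/F_{n-1}$; it is spanned by the conjugates of $\zeta_n$. Every point of $\hat E(F_n)$ has the form $g(\zeta_n-1)$, so (1) shows that $L_n/L_{n-1}$ embeds in $W^\Delta$. Now $W^\Delta=\mathrm{Tr}_\Delta W$. For odd $p$ this holds because $p\nmid\sharp\Delta$. For $p=2$ it holds because $\Delta$ permutes freely the basis $\{\zeta_n^j: j\text{ odd},\ |j|<2^n\}$ of $W$. Thus $W^\Delta$ is generated over $\Lambda$ by $\mathrm{Tr}_\Delta\zeta_n$, which is the image of $c_n$. $\square$

## 2. Selmer modules and Kato's theorem

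2.1. **The modules $Y_n$.** Let $A=E[p^\infty]$, let $S_n\subset H^1(\mathbb Q_n,A)$ be the Selmer group, and write $\vee$ for Pontryagin duals. The numbers to be computed are
$$s_n=\operatorname{corank}S_n,\qquad e_n=\operatorname{ord}_p\sharp\big(\text{Ш}(E/\mathbb Q_n)(p)/\mathrm{div}\big)=\operatorname{ord}_p\sharp (S_n^\vee)_{\rm tors},$$
where div is the maximal divisible subgroup.

Let $R_n\subset H^1(\mathbb Q_n,A)$ consist of the classes whose image in $H^1(\mathbb Q_{n,v},E)$ is zero for $v\mid\infty$, and is split by an unramified extension for finite $v\nmid p$. No condition is imposed at $p$. Put $\mathcal X=(\varinjlim R_n)^\vee$. Since $A(\mathbb Q_\infty)=0$ and $\mathbb Q_\infty$ is totally real and unramified outside $p$, inflation-restriction gives
$$\mathcal X/\omega_n\mathcal X=R_n^\vee.$$
Let $\Sigma$ be the set of places dividing $pN_E\infty$. The groups $H^1(\mathbb Q_{n,v},E)(p)$ are finite for $v\nmid p$, so $R_n$ has finite index in $H^1(G_{\Sigma,\mathbb Q_n},A)$. The latter is cofinitely generated, of corank at least $p^n$ by the global Euler characteristic formula [9, I.5.1]. Hence $\mathcal X$ is finitely generated over $\Lambda$ and is not torsion.

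By local duality [9, I.3.4], the dual of $R_n\to H^1(k_n,E)(p)$ is a $\Lambda$-linear map
$$\iota_n:L_n\to\mathcal X/\omega_n\mathcal X .$$
Its cokernel is dual to $S'_n=\ker\big(R_n\to H^1(k_n,E)\big)$. Restriction is adjoint to the trace on points, and corestriction to the inclusion of points. This means that
$$\iota_n(c)\equiv\iota_{n-1}(\xi_nc)\bmod\omega_{n-1}\mathcal X\quad(c\in L_n),\qquad \iota_n(c)=\xi_n\,\iota_{n-1}(c)\quad(c\in L_{n-1}).\tag{3}$$

Let $X$ be the quotient of $\mathcal X$ by its largest finite submodule $\mathcal F$. Let $N_n\subset X$ be generated by $\omega_nX$ and by lifts of $\iota_n(L_n)$, and let $u_n\in X$ be a lift of $\iota_n(c_n)$. Proposition 1.1.1 and (3) give, for $n\ge1$,
$$N_n=\xi_nN_{n-1}+\Lambda u_n\subset N_{n-1},\tag{4}$$
$$u_{n+1}\equiv au_n-\xi_nu_{n-1}\bmod\omega_nX.\tag{5}$$
Put $Y_n=X/N_n$ and $t_n=\operatorname{ord}_p\sharp(Y_n)_{\rm tors}$.

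**2.1.1. Lemma.** *Both $Y_n$ and $S_n^\vee$ are quotients of $(S'_n)^\vee$ by finite submodules whose orders are constant for large $n$. In particular $Y_n$ has $\mathbb Z_p$-rank $s_n$, and $t_n-e_n$ is constant for large $n$. If $p$ does not divide the product $\mathrm{Tam}(E)$ of the Tamagawa numbers, then $S'_n=S_n$ for every $n$.*

*Proof.* For $Y_n$, the submodule is the image of $\mathcal F$. Its order is bounded, and is nondecreasing because $S'_n\subset S'_{n+1}$.

For $S_n^\vee$, the submodule is dual to $S'_n/S_n$. The unramified part of $H^1(\mathbb Q_{n,v},E)$ is $H^1(\kappa_v,\Phi_v)$, where $\kappa_v$ is the residue field and $\Phi_v$ the component group [9, I.3.8]. So $S'_n/S_n$ embeds in $C_n=\bigoplus_{v\mid N_E}H^1(\kappa_v,\Phi_v)(p)$. The places dividing $N_E$ are unramified and finitely decomposed in $\mathbb Q_\infty$, so $\sharp C_n$ is bounded. Corestriction $C_{n+1}\to C_n$ is onto, since finite fields have cohomological dimension one. For large $n$ it is therefore bijective, and it embeds $S'_{n+1}/S_{n+1}$ in $S'_n/S_n$. The order of these groups thus becomes constant.

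Finally, $\sharp H^1(\kappa_v,\Phi_v)=\sharp\Phi_v(\kappa_v)$, and a $p$-group acting on a nonzero finite abelian $p$-group has a nonzero fixed point. So $p\nmid\mathrm{Tam}(E)$ implies $C_n=0$ for all $n$. $\square$

2.2. **Kato's theorem.**

**2.2.1. Theorem** (Kato [5, Cor. 14.3], Rohrlich [16]). *If $\chi$ is a character of $G_n$ with $L(E,\chi,1)\ne0$, the $\chi$-part of $S_n$ is finite. Only finitely many characters of finite order of $\mathrm{Gal}(\mathbb Q_\infty/\mathbb Q)$ have $L(E,\chi,1)=0$.*

Outside the annex, we use only the following consequence.

**(K)** *The group $Y_n/\xi_nY_n$ is finite for at least one even and one odd $n\ge1$.*

By (4), this group is $X/(\xi_nX+\Lambda u_n)$. Its finiteness forces $X$ to have rank at most one over $\Lambda$. As $X$ is not torsion, **$X$ has rank one**.

The next statement concerns only the base field $\mathbb Q$. It serves solely to translate the analytic hypothesis in Kurihara's case.

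**2.2.2. Theorem.** *If $p$ is odd and $L(E,1)\neq0$, then $S_0$ is finite and*
$$\operatorname{ord}_p\big(\sharp S_0\cdot\mathrm{Tam}(E)\big)\le\operatorname{ord}_p\big(L(E,1)/\Omega_E\big).$$

This is due to Kato when the Galois representation $\rho_p$ on $E[p]$ is surjective ([5, §14], [20, Prop. 21]), and to Rubin when $E$ has complex multiplication ([17]; see also [1]). These are also the two cases in which [13] has Kato's integral divisibility (its Theorem 3.1.3). For the remaining curves, the statement is contained in the rank zero Birch and Swinnerton-Dyer formula of the preprint [11], whose proof we have not checked.

## 3. The determinant

3.1. The module $X$ has rank one and no nonzero finite submodule. Since $\Lambda$ is a regular local ring of dimension two, the Auslander–Buchsbaum formula gives a resolution
$$0\to\Lambda^r\xrightarrow{\ M\ }\Lambda^{r+1}\to X\to0 .$$
For $y\in X$ with lift $\tilde y\in\Lambda^{r+1}$, put $\delta(y)=\det(M\,|\,\tilde y)$. This is a well-defined linear form $X\to\Lambda$. Let $D_n=\delta(u_n)$. By (5),
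$$D_{n+1}\equiv aD_n-\xi_nD_{n-1}\bmod\omega_n\qquad(n\ge1).\tag{6}$$

**3.1.1. Proposition.** *Let $n\ge1$. The group $Y_n/\xi_nY_n$ is finite if and only if $v_n(D_n)<\infty$. In that case*
$$s_n=s_{n-1}\qquad\text{and}\qquad t_n-t_{n-1}=v_n(D_n)-s_n .$$

*Proof.* By (4), there are a projection $\pi:Y_n\to Y_{n-1}$ and a map $j:Y_{n-1}\to Y_n$ induced by multiplication by $\xi_n$. The cokernel of $j$ is $Y_n/\xi_nY_n=X/(\xi_nX+\Lambda u_n)$. This is the cokernel of the square matrix $B=(M\,|\,\tilde u_n)$ over the discrete valuation ring $\Lambda/\xi_n$. Its length is therefore $v_n(D_n)$.

Suppose this length is finite. We claim that $j$ is injective. Let $y\in X$ satisfy $\xi_ny\in N_n$. By (4), there are $y'\in N_{n-1}$ and $\beta\in\Lambda^{r+1}$ with
$$\xi_n(\tilde y-\tilde y')=B\beta .$$
Since $B$ is injective modulo $\xi_n$, the vector $\beta$ is divisible by $\xi_n$. Cancelling $\xi_n$ gives $y-y'\in\Lambda u_n\subset N_{n-1}$, as claimed.

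It follows that $s_n=s_{n-1}$. The surjection $\pi$ then has finite kernel, of order $p^{t_n-t_{n-1}}$. Since $\xi_n\equiv p\bmod\omega_{n-1}$, the composite $\pi j$ is multiplication by $p$ on $Y_{n-1}$. The index $\operatorname{ord}_p(\sharp\operatorname{coker}/\sharp\ker)$ is additive under composition, so
$$s_{n-1}=v_n(D_n)-(t_n-t_{n-1}).\qquad\square$$

## 4. $\lambda$-invariants and $\mu$-invariants

4.1. In this paragraph $(D_n)_{n\geq0}$ is any sequence in $\Lambda$ satisfying (6). We write $\mu(G)$ and $\lambda(G)$ for the Weierstrass invariants of $G\in\Lambda$, with $\mu(0)=\infty$.

**4.1.1. Lemma.** *After changing each $D_n$ by a multiple of $\omega_n$, which does not affect $v_n(D_n)$, we may assume that*
$$D_{n+1}=aD_n-\xi_nD_{n-1}\qquad(n\ge1).\tag{7}$$

*Proof.* The defect in the $n$-th equation is a multiple of $\omega_n=\xi_n\omega_{n-1}$. It is removed by changing $D_{n-1}$ by a multiple of $\omega_{n-1}$, and $D_{n-1}$ does not occur in the later equations. Working downwards, we can satisfy any finite number of the equations. The compactness of $\prod_n(D_n+\omega_n\Lambda)$ gives a solution of all of them. $\square$

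For $n\equiv\epsilon\bmod2$ with $\epsilon\in\{0,1\}$, put
$$q_n=\frac{p^n-p^\epsilon}{p+1}.$$
Then $q_0=q_1=0$ and $q_{n+1}=q_{n-1}+d_n$. Also $q_n<d_n$ for $n\ge1$, and $q_n/d_n\to p/(p^2-1)<1$.

**4.1.2. Proposition.** *Assume (7) and $D_\epsilon\ne0$. Suppose that $a=0$ or that $\mu(D_\epsilon)\le\mu(D_{1-\epsilon})$. Then*
$$v_n(D_n)=\mu(D_\epsilon)\,d_n+q_n+\lambda(D_\epsilon)$$
*for every $n\geq 1$ of parity $\epsilon$ with $q_n+\lambda(D_\epsilon)<d_n$, hence for all large $n$ of that parity.*

*Proof.* Put $\mu=\mu(D_\epsilon)$. If $a=0$, then $p^\mu$ divides all the terms of parity $\epsilon$. Otherwise it divides all the terms. Since $p\mid a$ and $\xi_n\equiv x^{d_n}\bmod p$, in both cases (7) gives by induction
$$p^{-\mu}D_n\equiv\pm x^{q_n}\,p^{-\mu}D_\epsilon\bmod p\qquad(n\equiv\epsilon\bmod 2).$$
Modulo $p$, the right side is $x^{q_n+\lambda(D_\epsilon)}$ times a unit. Now use $v_n(x)=1$ and $v_n(p)=d_n$. $\square$

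4.2. Return to the sequence of §3, normalized by Lemma 4.1.1. By (K) and Proposition 3.1.1, it has a nonzero term of each parity.

If $a=0$, then $D_n$ is a multiple of $D_\epsilon$ for $n\equiv\epsilon$, so $D_0$ and $D_1$ are both nonzero. If $a\neq0$, they are not both zero; Hasse's bound forces $p\le3$, and Proposition A.1.1 gives $\mu(D_0)=\mu(D_1)$. Thus Proposition 4.1.2 always applies to both parities.

**Definition.** We put
$$\mu_+=\mu(D_0),\quad\mu_-=\mu(D_1),\quad\lambda_+=\lambda(D_0)-\frac1{p+1},\quad\lambda_-=\lambda(D_1)-\frac p{p+1}.$$
In particular $\mu_+$ and $\mu_-$ are nonnegative integers.

## 5. Growth of the Shafarevich–Tate group

**5.1.1. Theorem.** *Let $E/\mathbb Q$ be an elliptic curve with good supersingular reduction at $p$.*

*1) The sequence $s_n$ is eventually equal to a constant $s$. Hence $E(\mathbb Q_\infty)$ has finite rank, and the groups $\text{Ш}(E/\mathbb Q_n)(p)$ have bounded corank.*

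*2) If all the groups $E(\mathbb Q_n)$ and $\text{Ш}(E/\mathbb Q_n)(p)$ are finite, then for large $n$ the number $\operatorname{ord}_p\sharp\text{Ш}(E/\mathbb Q_n)(p)$ is given by the formula in 4) with $s=0$.*

*3) (Kurihara) Let $p$ be odd and let $L(E,1)/\Omega_E$ be a $p$-adic unit. Then, for every $n\ge0$, the groups $E(\mathbb Q_n)$ and $\text{Ш}(E/\mathbb Q_n)(p)$ are finite and*
$$\operatorname{ord}_p\sharp\text{Ш}(E/\mathbb Q_n)(p)=\Big\lfloor\frac{p^{n+1}}{p^2-1}-\frac n2\Big\rfloor .$$

*4) In general, there is a rational number $\nu$ such that, for large $n$,*
$$\begin{aligned}\operatorname{ord}_p\sharp\big(\text{Ш}(E/\mathbb Q_n)(p)/\mathrm{div}\big)={}&\frac{p^{2\lfloor n/2\rfloor+1}}{p+1}\,\mu_++\frac{p^{2\lfloor (n+1)/2\rfloor}}{p+1}\,\mu_-+\frac{p^{n+1}}{p^2-1}\\&+(\lambda_+-s)\Big\lfloor\frac n2\Big\rfloor+(\lambda_--s)\Big\lfloor\frac{n+1}2\Big\rfloor+\nu .\end{aligned}$$

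*Proof.* By §4.2, $v_n(D_n)$ is finite for large $n$. Proposition 3.1.1 then gives 1), since $s_n$ is the sum of the rank of $E(\mathbb Q_n)$ and the corank of $\text{Ш}(E/\mathbb Q_n)(p)$.

For large $n$, with $\pm$ the sign of $(-1)^n$, Lemma 2.1.1 and Propositions 3.1.1 and 4.1.2 give
$$e_n-e_{n-1}=\mu_\pm d_n+\frac{p^n}{p+1}+\lambda_\pm-s.\tag{8}$$
For indices $1\le i\le n$ we have
$$\sum_{i\text{ even}}d_i=\frac{p^{2\lfloor n/2\rfloor+1}-p}{p+1},\qquad\sum_{i\text{ odd}}d_i=\frac{p^{2\lfloor(n+1)/2\rfloor}-1}{p+1},\qquad\sum_i\frac{p^i}{p+1}=\frac{p^{n+1}-p}{p^2-1}.$$
Summing (8) therefore gives 4), and 2) is a special case.

For 3), Theorem 2.2.2 gives $S_0=0$ and $p\nmid\mathrm{Tam}(E)$. So $S'_n=S_n$ for all $n$, and $\iota_0$ is onto. By Nakayama's lemma $\mathcal X$ is cyclic. It is not torsion, so $\mathcal X=X\cong\Lambda$ and $Y_n=S_n^\vee$. We may take $r=0$, and then $\delta$ is an isomorphism. By Proposition 1.1.1 c) and (3), $D_0$ and $D_1$ are units.

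Proposition 4.1.2 now gives $v_n(D_n)=q_n$ for every $n\ge1$. By Proposition 3.1.1, $s_n=0$ and
$$e_n=q_1+\dots+q_n=\frac{p^{n+1}}{p^2-1}-\frac n2-\begin{cases}\dfrac p{p^2-1}&(n\text{ even}),\\[2mm] \dfrac12+\dfrac1{p^2-1}&(n\text{ odd}).\end{cases}$$
The last term lies in $[0,1)$ and $e_n$ is an integer, which proves 3). $\square$

**Remarks.** The following points concern the wording of [13, Theorem 5.1.1], whose fields $K_n$ are, as its proof shows, the layers $\mathbb Q_n$.

1) The $\lambda$-invariants are called integers there. By (8) they cannot be integers when $\mu_\pm$ are. Their classes modulo $\mathbb Z$ are those of §4.2, in agreement with [13, §4].

2) The formulas in 2) and 4) are asymptotic, and can fail for small $n$ even after the ranks have stabilized. For the twist of $62A$ by $-296$ and $p=3$, all the ranks vanish. The formula found in [13, §6.2] gives $0$ at $n=0$, whereas $e_0=2$.

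3) Assertion 3) is false for $p=2$, as $X_0(19)$ shows [15, §1]. For odd $p$, we have proved its conclusion whenever $S_0=0$ and $p\nmid\mathrm{Tam}(E)$. The preprint [11] enters only to deduce these two conditions for curves without complex multiplication whose $\rho_p$ is not surjective. The proof in [13] does not cover those curves, and nothing else here depends on [11].

## Annex A. The primes 2 and 3

A.1. Let $p\in\{2,3\}$ and $a\neq 0$. Then $G_n=(\mathbb Z/m_n)^\times/\{\pm1\}$, and we write $\sigma_b$ for the class of $b$.

**A.1.1. Proposition.** *The sequence of §4.2 satisfies $\mu(D_0)=\mu(D_1)$.*

It is enough to show that $v_n(D_n)/d_n$ converges. Indeed, suppose that $\mu=\mu(D_\epsilon)<\mu(D_{1-\epsilon})$. Along the parity $\epsilon$, this ratio tends to $\mu+p/(p^2-1)<\mu+1$ by Proposition 4.1.2. Along the other parity, (7) shows that $p^{\mu+1}$ divides $D_n$, so the ratio is at least $\mu+1$.

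We prove the convergence first for modular symbols, and then transfer it to $D_n$. He and Yan [2] obtain much stronger results on these symbols from the congruence subgroup property. For our purpose one matrix suffices.

A.2. **Modular symbols.** For $\alpha\in\mathbb Q$, let $[\alpha]$ be the plus modular symbol of $E$ (see [8, Ch. I]). Its values are rational with bounded denominators, and it is even and of period $1$. It satisfies
$$[\gamma\alpha]-[\gamma\alpha']=[\alpha]-[\alpha']\quad(\gamma\in\Gamma_0(N_E)),\qquad a[\alpha]=[p\alpha]+\sum_{i=0}^{p-1}\Big[\frac{\alpha+i}p\Big].$$
By the second relation, the elements $\theta_n=\sum_{\sigma_b\in G_n}[b/m_n]\sigma_b$ satisfy (6). For $\chi$ of order $p^n>1$, the value $\chi(\theta_n)$ is a fixed nonzero rational multiple of $\tau(\chi)L(E,\bar\chi,1)/\Omega_E$, where $\tau$ is the Gauss sum. By Rohrlich's theorem the $\theta_n$ are not all zero. Rescale the symbol so that the numbers $[b/m_n]$, for $n\ge0$ and $p\nmid b$, are integers with no common factor.

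**A.2.1. Lemma.** *In each parity, some $\theta_n$ is not divisible by $p$.*

*Proof.* Suppose that $p$ divides all the $[b/m_n]$ for $n$ of one parity. Take $n$ of the other parity, $b$ prime to $p$, and an even $k>0$ with $p^k\equiv1\bmod N_E$. The vector
$$\big(b+p-p^kb,\ \ m_n(1-p^k)\big)$$
has determinant $m_{n+1}$ with $(b,m_n)$, and determinant $m_{n+1+k}$ with $(b+p,m_n)$. Its first entry is prime to $p$, so it is primitive. It is therefore the first column of some $\gamma\in\Gamma_0(N_E)$.

The matrix $\gamma^{-1}$ sends $b/m_n$ and $(b+p)/m_n$ to fractions with exact denominators $m_{n+1}$ and $m_{n+1+k}$. Their symbols vanish modulo $p$ by assumption. Hence $[b/m_n]$ modulo $p$ depends only on $b$ modulo $p$. The same holds with $n+2$ in place of $n$, so
$$[b/m_n]=a\,[b/m_{n+1}]-\sum_{i=0}^{p-1}\big[(b+im_{n+1})/m_{n+2}\big]\equiv0\bmod p .$$
All the symbols are then divisible by $p$, contrary to the normalization. $\square$

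Lift the $\theta_n$ to a sequence in $\Lambda$ satisfying (7). By Lemma A.2.1 and (7) modulo $p$, its first two terms have $\mu=0$. Proposition 4.1.2 shows that $v_n(\theta_n)/d_n$ converges.

A.3. **Comparison with the determinant.** We use Kato's explicit reciprocity law [5, Th. 12.5 (1)], after clearing denominators. It provides classes $z_n\in H^1(G_{\Sigma,\mathbb Q_n},T_p(E))$, compatible under corestriction, and a constant $\kappa\in\mathbb Q^\times$, such that
$$\sum_{\sigma\in G_n}\chi(\sigma)\,\sigma(\exp^*z_n)=\kappa\,L(E,\chi,1)/\Omega_E$$
for every nontrivial character $\chi$ of $G_n$. Here $\exp^*z_n\in k_n$ is the element for which the local pairing of $c\in L_n$ with $z_n$ equals $\mathrm{Tr}_{k_n/\mathbb Q_p}(c\exp^*z_n)$.

The class $z_n$ defines a map $\mathbb Q_p/\mathbb Z_p\to H^1(G_{\Sigma,\mathbb Q_n},A)$. Its image is divisible, so it lies in the subgroup $R_n$ of finite index. Let $z_n^\vee:\mathcal X/\omega_n\mathcal X\to\mathbb Z_p$ be the dual map. The maps $y\mapsto\sum_{\sigma\in G_n}z_n^\vee(\sigma^{-1}y)\,\sigma$ are $\Lambda$-linear and compatible as $n$ varies. Their limit kills $\mathcal F$, and so is a linear form $z:X\to\Lambda$. For $\chi$ of order $p^n>1$, Proposition 1.1.1 a) gives
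$$\chi(z(u_n))=\Big(\sum_\sigma\bar\chi(\sigma)\,\sigma c_n\Big)\Big(\sum_\sigma\chi(\sigma)\,\sigma\exp^*z_n\Big)=\kappa\,\tau(\bar\chi)\,L(E,\chi,1)/\Omega_E .$$
This is a fixed nonzero multiple of $\bar\chi(\theta_n)$. So $z\neq0$, and $v_n(z(u_n))/d_n$ converges.

Since $X$ has rank one, the nonzero forms $z$ and $\delta$ satisfy $Gz=G'\delta$ for some nonzero $G,G'\in\Lambda$. As $v_n(G)/d_n\to\mu(G)$ and $v_n(G')/d_n\to\mu(G')$, the ratio $v_n(D_n)/d_n$ converges as well. This proves Proposition A.1.1. $\square$
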